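# A short proof of polynomial, superlinear mixing for the critical hard-core model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen, Yin and Zhang proved that the worst-case mixing time of Glauber dynamics for the hard-core model at the uniqueness threshold is polynomial but not nearly linear. We give a short, self-contained proof of both halves of their theorem, with better exponents than the original. The upper bound consists of two inductions on the number of vertices. The lower bound uses Hölder's inequality, an inequality for two bits, and one test function.

## 1. Introduction

Let $G=(V,E)$ be a graph on $n$ vertices, and let $\mathcal I(G)$ be its family of independent sets. The hard-core measure at fugacity $\lambda>0$ is $\mu(I)=\lambda^{|I|}/Z$ for $I\in\mathcal I(G)$. A step of Glauber dynamics picks a uniformly random vertex and resamples its state from $\mu$ given the other vertices. The mixing time $T_{\rm mix}$ is the number of steps needed to come within total variation distance $1/4$ of $\mu$ from the worst start. Throughout,

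$$\Delta\ge3,\qquad d=\Delta-1,\qquad \lambda_c=\frac{d^{\,d}}{(d-1)^{\Delta}}\in\Big[\frac1\Delta,\,4\Big].$$

### Previous results

The main theorem of Chen, Chen, Yin and Zhang [1, Theorem 1.1] states that at $\lambda=\lambda_c$:

- every graph of maximum degree $\Delta$ has $T_{\rm mix}=O(n^{2+4e+4e/(\Delta-2)}\log\Delta)$;
- for each fixed $\Delta$, an infinite family of graphs of maximum degree $\Delta$ has $T_{\rm mix}=\Omega(n^{4/3})$.

Chen and Jiang [2] lowered the upper exponent to $4+4/(\Delta-2)$. They proved a sharp influence bound on trees, and combined it with the self-avoiding-walk tree reduction [6, 7] and the localization argument of [1, 9].

The best bounds known are due to Ju, Liu and Yin [3]: $\widetilde O\big(n(n/\Delta)^{1+1/(\Delta-2)}\big)$ and $\Omega(n^{3/2})$. Their upper bound adds a covariance estimate at criticality and uses a log-Sobolev criterion of Miao and Yin [5], which builds on field dynamics. Their lower bound tracks the free energy of random bipartite graphs to fourth order.

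Göbel et al. [10] gave a short Bochner-type proof of a spectral gap. On $\Delta$-regular bipartite graphs it requires $\lambda<1/d$, so it does not reach $\lambda_c$.

### What is new

**Theorem.** *Let $\lambda=\lambda_c$.*

*(a) Every graph with $n\ge2$ vertices and maximum degree at most $\Delta$ has $T_{\rm mix}=O(n^{4+4/(\Delta-2)}\log\Delta)$. The implied constant is absolute.*

*(b) For each $\Delta$ there is $c>0$ such that, for all large $n$, some bipartite graph with $n$ vertices and maximum degree $\Delta$ has $T_{\rm mix}\ge c\,(n/\log n)^{3/2}$.*

This implies [1, Theorem 1.1] in full, including unbounded $\Delta$ in the upper bound. Part (a) matches [2], and part (b) is within a factor $(\log n)^{3/2}$ of [3]. We do not improve the bounds of [3], and we do not treat the separate Ising theorems of [1].

The contribution is the proof. The simplest earlier route I know takes the upper bound from [1, 2] and the lower bound from [1]. It compares with ours as follows.

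| Step | Earlier proof | This paper |
|---|---|---|
| Correlation bound | Self-avoiding-walk tree, comparison of influences, optimization on trees | Induction on the graph itself, with one use of AM–GM (Lemma 1) |
| Spectral gap | Localization process, spectral stability, conservation of variance, annealing to a separate low-fugacity theorem | Differentiate the variance in $\lambda$ and induct (Lemma 2) |
| First moment, from above | Multivariate entropy optimization with critical-point and boundary analysis | An inequality for two bits (Lemmas 5 and 6) |
| Anti-concentration | Three-dimensional local limit theorem for large deviations | Hölder's inequality (Lemma 4) |

### The only facts we quote

Let $(I,J)$ be one step of the stationary chain, and put

$$\mathcal E(f)=\tfrac12\,\mathbb E\big(f(I)-f(J)\big)^2,\qquad T_{\rm rel}=\max_{f\text{ nonconstant}}\frac{\operatorname{Var}_\mu f}{\mathcal E(f)}.$$

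The chain is irreducible and reversible. Its eigenvalues are nonnegative, since its transition operator is an average of orthogonal projections. So the textbook bounds [11, Theorems 12.4 and 12.5] give

$$(T_{\rm rel}-1)\log2\ \le\ T_{\rm mix}\ \le\ \big\lceil T_{\rm rel}\log(4/\min_I\mu(I))\big\rceil. \tag{1}$$

## 2. The upper bound

All graphs in this section have maximum degree at most $\Delta$. Parametrize the subcritical fugacities by

$$\lambda=\frac{x}{(1-x)^{\Delta}},\qquad 0<x<\frac1d .$$

This is an increasing bijection onto $(0,\lambda_c)$, and $x=1/d$ gives $\lambda_c$. Put

$$B=\frac1{1-dx},\qquad C=1+\Delta xB .$$

Let $X_v$ be the indicator of $v\in I$, and let $\Gamma_v$ consist of $v$ and its neighbours.

### 2.1 Correlations

The constant in the next lemma is that of Chen and Jiang [2], whose proof also uses AM–GM. The telescoping is Weitz's recursion [6], used without building a tree.

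**Lemma 1.** *For $0<\lambda<\lambda_c$ and every vertex $v$, we have $\sum_w|\operatorname{Cov}(X_v,X_w)|\le C\,\mathbb EX_v$.*

*Proof.* For $U\subseteq V$, let $Z_U$ be the partition function of $G[U]$. Let $m_U\in\mathbb R^V$ be its vector of occupation probabilities, extended by zero outside $U$. For $v\in U$, let $e_v$ be the unit vector at $v$, and put

$$p=p(U,v)=m_U(v),\qquad a=a(U,v)=\|e_v+m_{U\setminus\Gamma_v}-m_{U-v}\|_1 .$$

Thus $a$ is the distance between the conditional mean vectors given $v\in I$ and given $v\notin I$. Conditioning on the state of $v$ shows that $\|m_U-m_{U-v}\|_1=pa$.

Let $v_1,\dots,v_k$ be the neighbours of $v$ in $U$. Put $U_i=U\setminus\{v,v_1,\dots,v_{i-1}\}$, $p_i=p(U_i,v_i)$ and $a_i=a(U_i,v_i)$. Deleting the neighbours one at a time gives

$$\frac p{1-p}=\lambda\frac{Z_{U\setminus\Gamma_v}}{Z_{U-v}}=\lambda\prod_i(1-p_i),\qquad a\le1+\sum_ip_ia_i. \tag{2}$$

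We claim that

$$k\le d\quad\Longrightarrow\quad a\le B\ \text{ and }\ pa\le xB. \tag{3}$$

Induct on $|U|$. Each $v_i$ has lost its neighbour $v$, so (3) applies to $(U_i,v_i)$. Using $p_ia_i\le xB$ in (2) gives $a\le1+dxB=B$. Using $a_i\le B$ instead gives

$$a\le 1+B\sum_ip_i=B(x+y),\qquad\text{where }\ y=1-\Delta x+\sum_ip_i .$$

Set $p_i=0$ for $k<i\le d$. The $\Delta$ numbers $y,1-p_1,\dots,1-p_d$ have mean $1-x$. Hence

$$y\prod_i(1-p_i)\le(1-x)^\Delta=x/\lambda,$$

by AM–GM if $y\ge0$, and trivially otherwise. By (2) this says $py\le(1-p)x$, that is, $p(x+y)\le x$. So $pa\le xB$, which proves (3).

Now take $U=V$ and any $v$. Claim (3) still applies to each of the at most $\Delta$ pairs $(U_i,v_i)$, so $a\le1+\Delta xB=C$. Finally, $\sum_w|\operatorname{Cov}(X_v,X_w)|=p(1-p)a\le Cp$. ∎

We use Lemma 1 in its standard dual form. Given $f:\mathcal I(G)\to\mathbb R$, put $p_v=\mathbb EX_v$ and $c_v=\mathbb E[f\mid v\in I]-\mathbb Ef$. Then

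$$R:=\sum_vp_vc_v^2\ \le\ C\operatorname{Var}f. \tag{4}$$

Indeed, $g=\sum_vc_vX_v$ satisfies $\operatorname{Cov}(f,g)=R$. Lemma 1 and $|c_vc_w|\le(c_v^2+c_w^2)/2$ give $\operatorname{Var}g\le CR$. By Cauchy–Schwarz, $R^2\le CR\operatorname{Var}f$.

### 2.2 Differentiating the variance

For $f:\mathcal I(G)\to\mathbb R$, define the unnormalized variance and energy

$$S(\lambda)=\min_{c\in\mathbb R}\sum_I\lambda^{|I|}\big(f(I)-c\big)^2,\qquad D(\lambda)=\sum_{(I,u)}\lambda^{|I|}\big(f(I+u)-f(I)\big)^2 .$$

The second sum is over pairs with $u\notin I$ and $I+u\in\mathcal I(G)$. The chain moves from $I$ to $I+u$ with probability $\lambda/(n(1+\lambda))$, so

$$\operatorname{Var}f=\frac SZ,\qquad \mathcal E(f)=\frac{\lambda D}{n(1+\lambda)Z}. \tag{5}$$

**Lemma 2.** *Let $\kappa=2\Delta/(\Delta-2)$ and $A(\lambda)=\lambda B^\kappa$. Then $S\le AD$ on $(0,\lambda_c)$, for every $G$ and $f$.*

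*Proof.* Primes denote derivatives in $\lambda$. We have $\lambda x'=x(1-x)/(1+dx)$. Since $d(1-x)\ge d-1$ and $1+dx\le2$,

$$\frac{\lambda A'}A=1+\kappa xB\,\frac{d(1-x)}{1+dx}\ \ge\ 1+\Delta xB=C. \tag{6}$$

Induct on the number of vertices. If there are none, then $S=D=0$. Otherwise, let $S_v$ and $D_v$ be the corresponding quantities for the graph $G-\Gamma_v$ and the function $J\mapsto f(J+v)$. By induction, $S_v\le AD_v$.

The derivative of $\lambda^{|I|}$ is $\sum_{v\in I}\lambda^{|I|-1}$. Therefore

$$D'=\sum_vD_v .$$

Next differentiate $S=\sum_I\lambda^{|I|}(f(I)-\mathbb Ef)^2$. The term containing $(\mathbb Ef)'$ vanishes, because $f-\mathbb Ef$ has mean zero. Hence

$$S'=\sum_v\sum_{I\ni v}\lambda^{|I|-1}\big(f(I)-\mathbb Ef\big)^2=\sum_v\Big(S_v+\frac Z\lambda\,p_vc_v^2\Big),$$

where we have recentred each inner sum at $\mathbb E[f\mid v\in I]$. The induction hypothesis, (4) and (6) now give

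$$S'\le AD'+\frac C\lambda S\le AD'+\frac{A'}AS .$$

So $S/A-D$ is nonincreasing. As $\lambda\to0$, we have $A/\lambda\to1$, and taking $c=f(\emptyset)$ shows that $S\le\lambda D(0)+O(\lambda^2)$. Thus $\limsup_{\lambda\to0}(S/A-D)\le0$, and the lemma follows. ∎

The idea of varying the fugacity comes from field dynamics and localization [8, 9, 1]. A bound like Lemma 2 can also be obtained from that theory through a limit of field dynamics; see [4] and [5, Proposition 2.1]. Above, the identity $D'=\sum_vD_v$ and the induction take the place of that theory.

### 2.3 Proof of part (a)

Take $x=(1-1/n)/d$, so that $B=n$. The corresponding $\lambda$ satisfies

$$\Big(\frac{\lambda_c}\lambda\Big)^n=\Big(\frac n{n-1}\Big)^n\Big(1+\frac1{n(d-1)}\Big)^{\Delta n}\le4e^3 .$$

Comparing weights term by term and using Lemma 2,

$$S(\lambda_c)\le4e^3S(\lambda)\le4e^3n^\kappa\lambda D(\lambda)\le4e^3n^\kappa\lambda_cD(\lambda_c).$$

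By (5), at fugacity $\lambda_c$,

$$T_{\rm rel}\le4e^3(1+\lambda_c)\,n^{1+\kappa}\le20e^3\,n^{3+4/(\Delta-2)} .$$

Also $Z\le5^n$ and $\lambda_c^{|I|}\ge\Delta^{-n}$, so $\min_I\mu(I)\ge(5\Delta)^{-n}$. Part (a) follows from (1). ∎

## 3. The lower bound

In this section $\lambda=\lambda_c$, and constants may depend on $\Delta$.

The proof in [1] bounds the variance of the imbalance between the two sides of a bipartite graph, using estimates accurate to constant factors. We bound an exponential moment instead. A polynomial loss in the estimates then costs only a power of $\log n$ in the result.

### 3.1 A test function

The next lemma is a form of the Gromov–Milman principle that a spectral gap forces exponential concentration [12].

**Lemma 3.** *Suppose that $M:\mathcal I(G)\to\mathbb R$ changes by at most $1$ in each step, and that $M$ and $-M$ have the same law under $\mu$. If $h>0$ and $\mathbb Ee^{hM}\ge2$, then $T_{\rm rel}\ge h^{-2}$.*

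*Proof.* Put $f=\sinh(hM/2)$ and $\gamma=\mathbb E\cosh(hM)$. By symmetry, $\mathbb Ef=0$ and $\gamma\ge2$. So $\operatorname{Var}f=(\gamma-1)/2\ge\gamma/4$.

For a step from $I$ to $J$, the mean value theorem and $\cosh^2(s/2)\le\cosh s$ give

$$\big(f(I)-f(J)\big)^2\le\frac{h^2}4\big(\cosh(hM(I))+\cosh(hM(J))\big).$$

Hence $\mathcal E(f)\le h^2\gamma/4$. ∎

### 3.2 The random graph

We use the symmetric bipartite graphs of [13, 1]. Let $N$ be even, and take vertices $\ell_1,\dots,\ell_N,r_1,\dots,r_N$. A perfect matching $\pi$ of $\{1,\dots,N\}$ defines a perfect matching $H_\pi$ of these $2N$ vertices, with edges $\ell_ir_j$ and $\ell_jr_i$ for each $\{i,j\}\in\pi$. Let $G$ be the union of $\Delta$ independent copies of $H_\pi$, with $\pi$ uniform and repeated edges merged.

We identify vertex sets with vectors $\sigma\in\{0,1\}^{2N}$, and put

$$M(\sigma)=\sum_i\big(\sigma(\ell_i)-\sigma(r_i)\big).$$

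Swapping every $\ell_i$ with $r_i$ is an automorphism of $G$. So $M$ has a symmetric law under the hard-core measure $\mu_G$.

Let $(X,Y)$ be a pair of bits equal to $(1,0)$, $(0,1)$, $(0,0)$ with probabilities $1/\Delta$, $1/\Delta$, $(d-1)/\Delta$. Each bit has law $\rho=\mathrm{Bernoulli}(1/\Delta)$. Define two probability measures on $\{0,1\}^{2N}$:

- Under $P$, all bits are independent with law $\rho$.
- Under $Q$, we pick a uniform $\pi$ and place independent copies of $(X,Y)$ on the $N$ edges of $H_\pi$.

Up to factors that do not depend on $\sigma$,

$$P(\sigma)\propto d^{-|\sigma|},\qquad Q(\sigma)\propto(d-1)^{-|\sigma|}\Pr_\pi[\sigma\in\mathcal I(H_\pi)].$$

Since $\lambda_c=d^d/(d-1)^\Delta$ and the $\Delta$ matchings are independent,

$$W(\sigma):=\frac{Q(\sigma)^\Delta}{P(\sigma)^d}\ \propto\ \lambda_c^{|\sigma|}\Pr_G[\sigma\in\mathcal I(G)].$$

Consequently, for some $K>0$ that does not depend on $h$,

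$$F(h):=\sum_\sigma W(\sigma)e^{hM(\sigma)}=K\,\mathbb E_G\big[Z_G\,\mathbb E_{\mu_G}e^{hM}\big]. \tag{7}$$

Our goal is to find a small $h$ with $F(h)\ge2F(0)$.

### 3.3 A lower bound on $F(h)$

**Lemma 4.** *There is a constant $b\ge1$ such that $F(\Delta bt^3)\ge e^{Nt^4}$ whenever $0<t\le(\Delta b)^{-1/2}$.*

*Proof.* For $0<h\le t\le1$, put $s=t+h/\Delta$ and $u=\Delta t/d$. Then

$$Qe^{sM}=(We^{hM})^{1/\Delta}(Pe^{uM})^{d/\Delta},$$

so Hölder's inequality gives

$$F(h)\ge\frac{(\mathbb E_Qe^{sM})^\Delta}{(\mathbb E_Pe^{uM})^d}.$$

Under either measure, $M$ is distributed as a sum of $N$ independent, identically distributed, symmetric variables with values in $\{-1,0,1\}$. Their variance is $2/\Delta$ under $Q$ and $2d/\Delta^2$ under $P$. Their logarithmic moment generating functions are even, so

$$\Delta\log\mathbb E_Qe^{sM}=N\big(s^2+O(t^4)\big),\qquad d\log\mathbb E_Pe^{uM}=N\big(t^2+O(t^4)\big).$$

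Hence $\log F(h)\ge N(2th/\Delta-bt^4)$ for some constant $b\ge1$. Take $h=\Delta bt^3$, which is at most $t$. ∎

### 3.4 An upper bound on $F(0)$

Galanis, Štefankovič and Vigoda [14] showed that moments on random regular graphs are governed by an operator norm that tensorizes. We use this idea and prove the required inequality directly. Put $q=\Delta/d$, and take all norms with respect to $\rho$.

**Lemma 5.** *For all $f,g:\{0,1\}\to[0,\infty)$, we have $\mathbb E f(X)g(Y)\le\|f\|_q\|g\|_q$.*

*Proof.* The exponent conjugate to $q$ is $\Delta$. By Hölder's inequality, it suffices to show that $\bar g(X)=\mathbb E[g(Y)\mid X]$ satisfies $\|\bar g\|_\Delta\le\|g\|_q$.

By scaling and continuity, assume that $g(0)=1$ and $g(1)=y^d$ with $y>0$. Then $\bar g(1)=1$ and $\bar g(0)=z:=(d-1+y^d)/d$. We must show that

$$\frac{1+dz^\Delta}\Delta\le\Big(\frac{d+y^\Delta}\Delta\Big)^d .$$

Equality holds at $y=1$. The logarithm of the left side divided by the right side has derivative

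$$d\Delta y^{d-1}\Big(\frac{z^d}{1+dz^\Delta}-\frac y{d+y^\Delta}\Big)=\frac{d\Delta y^d\,\psi(y)}{(1+dz^\Delta)(d+y^\Delta)},$$

where $\psi(y)=z^d(d/y-d+1)-1$. Now $\psi(1)=0$, and by AM–GM,

$$\psi'(y)=-\frac{(d-1)z^{d-1}}{y^2}\Big(1+dy^{d+1}-(d+1)y^d\Big)\le0 .$$

So the ratio increases up to $y=1$ and decreases afterwards. ∎

**Lemma 6.** $F(0)\le(N+1)^{3\Delta}$.

*Proof.* Write $\sigma_i=(\sigma(\ell_i),\sigma(r_i))\in\{0,1\}^2$. Let $\tau$ be a possible empirical distribution of $\sigma_1,\dots,\sigma_N$, and let $\Omega_\tau$ be the class of all $\sigma$ with this empirical distribution. There are at most $(N+1)^3$ classes, so it suffices to show that $W(\Omega_\tau)\le(N+1)^{3d}$.

Define $f=(\tau/\rho^{\otimes2})^{1/q}$ on $\{0,1\}^2$, and let $(X',Y')$ be an independent copy of $(X,Y)$. Apply Lemma 5 first to $(X,Y)$ and then to $(X',Y')$:

$$\mathbb E\,f(X,Y')f(X',Y)\le\mathbb E\,\|f(\cdot,Y')\|_q\,\|f(X',\cdot)\|_q\le\big(\mathbb E_{\rho^{\otimes2}}f^q\big)^{2/q}=1 .$$

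Under $Q$, given $\pi$, the products $f(\sigma_i)f(\sigma_j)$ for $\{i,j\}\in\pi$ are independent copies of $f(X,Y')f(X',Y)$. Therefore $\mathbb E_Q\prod_if(\sigma_i)\le1$.

The measures $P$, $Q$ and $\tau^{\otimes N}$ are invariant under permutations of the indices, so they are constant on $\Omega_\tau$. On this class,

$$\prod_if(\sigma_i)=\Big(\frac{\tau^{\otimes N}(\Omega_\tau)}{P(\Omega_\tau)}\Big)^{d/\Delta}.$$

Keeping only the contribution of $\Omega_\tau$ to the expectation and raising to the power $\Delta$, we get

$$W(\Omega_\tau)=\frac{Q(\Omega_\tau)^\Delta}{P(\Omega_\tau)^d}\le\tau^{\otimes N}(\Omega_\tau)^{-d}.$$

It remains to recall a standard fact from the method of types: $\Omega_\tau$ is the most likely class under $\tau^{\otimes N}$. Indeed, let $k_\omega=N\tau(\omega)$ for $\omega$ in the support of $\tau$. A class of positive probability with counts $l_\omega$ has relative probability

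$$\prod_\omega\frac{k_\omega!}{l_\omega!}\,k_\omega^{\,l_\omega-k_\omega}\le1,$$

because $k!/l!\le k^{k-l}$. Thus $\tau^{\otimes N}(\Omega_\tau)\ge(N+1)^{-3}$, as required. ∎

### 3.5 Proof of part (b)

Given a large $n$, let $N$ be the largest even integer with $2N+\Delta+1\le n$. Put

$$t=\Big(\frac{4\Delta\log(N+1)}N\Big)^{1/4},\qquad h=\Delta bt^3 .$$

Lemmas 4 and 6 give $F(h)\ge(N+1)^{4\Delta}\ge2F(0)$. By (7), some realization of $G$ has $\mathbb E_{\mu_G}e^{hM}\ge2$.

Add to this graph a disjoint star $K_{1,\Delta}$ and enough isolated vertices to reach $n$ vertices. The result is bipartite with maximum degree exactly $\Delta$, and the law of $M$ is unchanged. Lemma 3 gives

$$T_{\rm rel}\ge h^{-2}=\Omega\big((n/\log n)^{3/2}\big),$$

and part (b) follows from (1). ∎
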